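# Learning bounded treewidth graphs by covariance queries and random pivots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lugosi, Truszkowski, Velona and Zwiernik proved that a generic covariance matrix can be inverted in quasi-linear time, from a quasi-linear number of its entries, if its inverse is supported on a connected graph of bounded treewidth and degree. We give a short, self-contained proof. Separators are found by Gaussian elimination with random pivots, and the number of pivots is controlled by a random walk confined to a short interval. The proof needs neither Vapnik–Chervonenkis theory nor an exhaustive search. It also improves the dependence on the treewidth from exponential to polynomial.

## 1. Introduction

The graph of a Gaussian graphical model is the support of the precision matrix $K=\Sigma^{-1}$. A method that begins by reading the $n\times n$ covariance matrix $\Sigma$ takes quadratic time, however sparse the graph may be. Lugosi, Truszkowski, Velona and Zwiernik (2021) introduced a model in which entries of $\Sigma$ are instead requested one at a time. In this model the task is the following.

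> Compute a sparse matrix $K=\Sigma^{-1}$ from a few adaptively chosen entries of $\Sigma$.

Their main theorem solves this problem with $\mathcal O(n\,\mathrm{polylog}\,n)$ queries and time when the treewidth $k$ and the maximum degree $d$ are bounded. Their algorithm finds a small balanced separator, conditions on it, and recurses. The hard step is finding the separator. They sample $\mathcal O(k\log k)$ vertices, try all balanced bipartitions of the sample, and separate the two parts of a bipartition of least rank. The search is exponential, so the sample must be very small. To show that it is still representative, they use the inequality of Vapnik and Chervonenkis (1971) and the bound of Feige and Mahdian (2006) on the VC-dimension of the sets cut off by small separators.

We keep this outline and replace the search. We pivot the covariance matrix of the sample at random entries until a large block of zeros appears. Each pivot may be pictured as routing one more path through the graph. The net number of paths crossing an unknown balanced separator performs a symmetric random walk, and it cannot exceed $k+1$ in absolute value. The process therefore stops after $\mathcal O(k^2)$ pivots on average. Since this takes polynomial time, we can afford a sample of size $\mathcal O(k^2\log n)$, for which a union bound suffices. We also assemble $K$ by Gram–Schmidt orthogonalization, which makes the block inversion lemmas of the original proof unnecessary.

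Several ingredients come from earlier work. The recursion by conditioning and the greedy separator of Section 3.1 are adapted from Lugosi et al. (2021). Devroye, Lugosi and Zwiernik (2024) use the same scheme to test for small separators. We read off connected components as they do, and their test for trees also combines a logarithmic sample with a union bound. Further tests for trees are given by Burova et al. (2026). Recursive elimination of separators is the nested dissection of George (1973), which Kelner et al. (2021) apply to covariance matrices with a known graph.

Related separator methods exist when the edges are accessible. Fomin et al. (2015) find tree decompositions of width $\mathcal O(k^2)$ in time polynomial in $k$ and quasi-linear in $n$. Our sorting step is a matrix analogue of the description of minimum cuts by Picard and Queyranne (1980), which Sanders and Schulz (2010) use to search heuristically for balanced cuts. Paths with random endpoints appear in the local cut algorithm of Forster et al. (2020). We have not seen the random walk argument elsewhere.

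## 2. Preliminaries and overview of the result

### 2.1 Graph-theoretic definitions

Let $G=([n],E)$ be a graph with $n\ge2$. We write $G\setminus S$ for the graph left after deleting $S$, and we identify connected components with their vertex sets. A set $X$ *separates* $A$ and $B$ if it meets every path from $A$ to $B$. Paths with a single vertex count, and $X$ may intersect $A$ and $B$.

A *tree decomposition* assigns a set of vertices, called a bag, to each node of a tree. Every edge of $G$ must lie in a bag, and the bags containing a given vertex must form a nonempty subtree. We have $\mathrm{tw}(G)\le k$ if some tree decomposition has all its bags of size at most $k+1$. Treewidth enters only through the following classical fact (see Robertson and Seymour, 1986).

**Lemma 1.** *If $\mathrm{tw}(G)\le k$, then every $W\subseteq[n]$ with $|W|\ge2$ has a partition into sets $L,R$, each of size at least $|W|/3$, that are separated by at most $k+1$ vertices.*

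**Proof.** Take a tree decomposition with bags $X_i$ of size at most $k+1$. Suppose that every $G\setminus X_i$ has a component $C_i$ containing more than half of $W$. The bags meeting $C_i$ form a subtree that avoids $i$. Let $i$ point to its neighbor in the direction of this subtree. A tree has fewer edges than nodes, so some two nodes $i,j$ point to each other. Then $C_i$ and $C_j$ are disjoint, which is impossible.

Hence there is a bag $X$ such that no component of $G\setminus X$ contains more than half of $W$. Cut $W$ into its intersections with these components and the singletons of $W\cap X$. Add these pieces to $L$, largest first, until $|L|\ge|W|/3$. Then $|L|\le2|W|/3$, and $X$ separates $L$ and $R=W\setminus L$. ∎

### 2.2 Generic covariance matrices and pivoting

We write $M_{A,B}$ for the submatrix with rows $A$ and columns $B$. In indices, juxtaposition denotes union, so $Iu$ means $I\cup\{u\}$. Throughout we make the same assumptions as Lugosi et al. (2021).

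**Assumption.** The graph $G$ is connected. The matrix $\Sigma=[\sigma_{uv}]$ is symmetric, positive definite and *generic* for $G$, that is, for all $A,B\subseteq[n]$,
$$\operatorname{rank}\Sigma_{A,B}=\min\{|X|:\ X\text{ separates }A\text{ and }B\}.$$

The name is justified by Sullivant, Talaska and Draisma (2010, Theorem 2.15): the condition holds on a dense open subset of the covariance matrices whose inverse is supported on $G$. Our proof does not use their theorem.

To *pivot* a matrix $M$ at a nonzero entry $(a,b)$ is to replace it by
$$M'=M-M_{\cdot,b}\,M_{a,\cdot}/M_{ab}.$$
Row $a$ and column $b$ become zero, and they stay zero under later pivots. Clearing column $b$ by row operations shows that $\operatorname{rank}M_{Aa,Bb}=1+\operatorname{rank}M'_{A,B}$ for all $A,B$. By induction, if $M'$ results from $j$ pivots, in the rows $I$ and columns $J$, then $|I|=|J|=j$ and
$$\operatorname{rank}M_{AI,BJ}=j+\operatorname{rank}M'_{A,B}\qquad\text{for all }A,B. \tag{1}$$
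Taking $A=B=\emptyset$ shows that $M_{I,J}$ is nonsingular.

Pivoting $\Sigma$ at $(v,v)$ for every $v\in S$ gives the conditional covariance matrix
$$\Sigma^S=\Sigma-\Sigma_{\cdot,S}\,\Sigma_{S,S}^{-1}\,\Sigma_{S,\cdot}.$$

**Lemma 2.** *For all $A,B,S\subseteq[n]$,*
$$\operatorname{rank}\Sigma^S_{A,B}=\min\{|T|:\ S\cup T\text{ separates }A\text{ and }B\}.$$
*In particular, $\Sigma^S_{uv}\neq0$ exactly when $u$ and $v$ lie in the same component of $G\setminus S$.*

**Proof.** By (1), the left side equals $\operatorname{rank}\Sigma_{AS,BS}-|S|$. A set separates $A\cup S$ and $B\cup S$ exactly when it contains $S$ and separates $A$ and $B$. Now apply genericity. ∎

### 2.3 Overview of the main result

Let $\mathrm{tw}(G)\le k$ and let the maximum degree be at most $d$. The main theorem of Lugosi et al. (2021, Section 5) gives an algorithm that computes $K$ and, with probability at least $1-n^{-8}$, has query and time complexity
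$$\mathcal O\big((2^{\mathcal O(k\log k)}+dk\log n)\,k^2n\log^3n\big)\quad\text{and}\quad\mathcal O\big((2^{\mathcal O(k\log k)}+dk\log n)\,k^3n\log^4n\big). \tag{2}$$
As in that work, arithmetic is exact and has unit cost, and the algorithm is given $k$. We prove this theorem with a different algorithm.

**Theorem 8 (Simplified version).** *There is an algorithm that computes $K$ and, with probability at least $1-n^{-8}$, uses $\mathcal O(k^2dn\log^2n)$ queries and $\mathcal O(k^6dn\log^3n)$ time.*

The full statement in Section 4 implies (2) for all $k$, $d$ and $n$. We fix the parameters
$$t=8(k+1)^2,\qquad q=2t\lceil\log_2n\rceil,\qquad m=12q.$$
Our separators have fewer than $t$ vertices, and our samples have $m$ vertices.

## 3. Separators in bounded treewidth graphs

In this section $S$ is fixed and $V$ is a component of $G\setminus S$ with $|V|>m$. We look for a small set $T\subseteq V$ such that all components of $G[V\setminus T]$ have at most $0.99|V|$ vertices.

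### 3.1 Separating two given sets

A minimum separator of two sets can be found in one pass over $V$.

> **Algorithm 1:** $\mathtt{Scan}(V,A,B)$
>
> 1. Set $T\leftarrow\emptyset$.
> 2. For each $v\in V$ in turn, add $v$ to $T$ if $\operatorname{rank}\Sigma^{STv}_{A,B}<\operatorname{rank}\Sigma^{ST}_{A,B}$.
> 3. Return $T$.

**Proposition 3.** *Let $A,B\subseteq V$ be nonempty and let $r=\operatorname{rank}\Sigma^S_{A,B}$. The output $T$ satisfies $|T|=r\ge1$, and $S\cup T$ separates $A$ and $B$.*

**Proof.** Since $V$ is connected, Lemma 2 gives $r\ge1$. A pivot is a rank-one change, so each accepted vertex lowers the rank by exactly one. The final rank is therefore $r-|T|$. By Lemma 2 it suffices to show that this is zero.

Otherwise, take a smallest set $T'$ such that $S\cup T\cup T'$ separates $A$ and $B$, so that $|T'|=r-|T|>0$. By minimality $T'\subseteq V\setminus T$. Let $v\in T'$, and let $T_0$ be the part of $T$ accepted before $v$ was examined. The set $(T\setminus T_0)\cup(T'\setminus\{v\})$ shows, by Lemma 2, that
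$$\operatorname{rank}\Sigma^{ST_0v}_{A,B}\le r-|T_0|-1<\operatorname{rank}\Sigma^{ST_0}_{A,B}.$$
So $v$ was accepted, a contradiction. ∎

### 3.2 Choosing the two sets by random pivots

Let $W\subseteq V$ be any set of $m=12q$ vertices, and put $N=\Sigma^S_{W,W}$. The next procedure finds a $q\times q$ submatrix of $N$ of small rank. For a matrix $M$ indexed by $W$, write
$$\Gamma(u)=\{u\}\cup\{v\in W:\ M_{uv}\ne0\}.$$

> **Algorithm 2:** $\mathtt{Split}(W)$
>
> Make independent attempts until one of them returns. An *attempt* sets $M\leftarrow N$ and performs the following steps up to $t$ times.
>
> 1. Sort the vertices $u\in W$ in increasing lexicographic order of the indicator vectors of $\Gamma(u)$.
> 2. Let $A$ be the first $q$ vertices, $B$ the last $q$, and $D$ the remaining $10q$.
> 3. If $M_{A,B}=0$, return $(A,B)$.
> 4. Choose a uniformly random ordered pair $(a,b)$ of distinct elements of $D$, and pivot $M$ at $(a,b)$.

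At any point of an attempt, let $I$ and $J$ be the rows and columns of the $j$ pivots made so far. We first check that step 4 is well defined.

**Lemma 4.** *If $M_{A,B}\ne0$, then $M_{ab}\ne0$ for all distinct $a,b\in D$.*

**Proof.** We claim that the nonzero pattern of $M$ is transitive:
$$M_{uv}\ne0\ \text{ and }\ M_{vw}\ne0\quad\Longrightarrow\quad M_{uw}\ne0.$$
By (1) and Lemma 2, $M_{uw}=0$ exactly when there is a set $T$ with $|T|\le j$ such that $S\cup T$ separates $I\cup\{u\}$ and $J\cup\{w\}$. Suppose that such a $T$ exists. In $G\setminus(S\cup T)$, the vertex $v$ cannot be joined both to $I\cup\{u\}$ and to $J\cup\{w\}$. If it is not joined to the first set, the same $T$ shows that $M_{uv}=0$. If it is not joined to the second, $T$ shows that $M_{vw}=0$. This proves the claim.

Now let $M_{uv}\ne0$ with $u\in A$ and $v\in B$. By transitivity $\Gamma(v)\subseteq\Gamma(u)$, so $\Gamma(v)$ is lexicographically at most $\Gamma(u)$. But $u$ precedes $v$ in the sorted order. Hence $\Gamma$ is constant on all vertices from $u$ to $v$, and in particular on $D$. For distinct $a,b\in D$ we get $b\in\Gamma(b)=\Gamma(a)$, that is, $M_{ab}\ne0$. ∎

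**Proposition 5.** *Each attempt takes time $\mathcal O(tm^2)$, given $N$, and returns with probability at least $1/2$. The returned sets satisfy $\operatorname{rank}\Sigma^S_{A,B}<t$.*

**Proof.** A pivot and a radix sort each take time $\mathcal O(m^2)$. If $M_{A,B}=0$ after $j<t$ pivots, then (1) gives $\operatorname{rank}N_{A,B}\le\operatorname{rank}N_{AI,BJ}=j<t$.

For the probability, fix a partition $L,R$ of $W$ as in Lemma 1. By Lemma 2, $\operatorname{rank}N_{L,R}\le k+1$. Consider
$$Z=|I\cap L|-|J\cap L|.$$
The matrix $N_{I,J}$ is nonsingular, so its rows are independent and
$$|I\cap L|=\operatorname{rank}N_{I\cap L,\,J}\le|J\cap L|+\operatorname{rank}N_{L,R}.$$
The same argument applies to its columns. Thus $|Z|\le k+1$ at all times.

A pivot at $(a,b)$ changes $Z$ by $\mathbf 1_{a\in L}-\mathbf 1_{b\in L}$. Both $L$ and $R$ have at least $4q$ elements, so each has at least $2q$ in $D$. Given the past, the changes $+1$ and $-1$ therefore have the same probability
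$$\frac{|D\cap L|\,|D\cap R|}{|D|(|D|-1)}\ge\frac{2q\cdot8q}{(10q)^2}\ge\frac18 .$$
Hence every pivot increases $Z^2$ by at least $1/4$ in conditional expectation. Let $\tau\le t$ be the number of pivots in the attempt. Initially $Z=0$, so its final value satisfies
$$(k+1)^2\ \ge\ \mathbb E Z^2\ \ge\ \frac{\mathbb E\tau}{4}\ \ge\ \frac t4\,\mathbb P(\tau=t).$$
The attempt fails only if $\tau=t$, and this has probability at most $4(k+1)^2/t=1/2$. ∎

### 3.3 Balanced separators

When the sample is random, the two procedures together give a balanced separator.

**Proposition 6.** *Let $W$ be a uniformly random $m$-element subset of $V$, let $(A,B)=\mathtt{Split}(W)$, and let $T=\mathtt{Scan}(V,A,B)$. Then $1\le|T|<t$. With probability at least $1-n^{-10}$, every component of $G[V\setminus T]$ has at most $0.99|V|$ vertices.*

**Proof.** The bounds on $|T|$ follow from Propositions 3 and 5. Every component $C$ of $G[V\setminus T]$ misses $A$ or $B$, so $|W\setminus C|\ge q$.

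There are at most $n^t$ nonempty subsets of $V$ of size at most $t$. Deleting any one of them leaves at most one component $C$ with $|C|>0.99|V|$. For a fixed such $C$, a union bound over the choice of $q$ of the $m$ draws gives
$$\mathbb P\big(|W\setminus C|\ge q\big)\le\binom{12q}{q}100^{-q}\le\Big(\frac{12e}{100}\Big)^q\le2^{-q}\le n^{-2t}.$$
The failure probability is thus at most $n^t\cdot n^{-2t}\le n^{-10}$. ∎

## 4. Recovery of bounded treewidth graphs

We now orthogonalize the standard basis $e_1,\dots,e_n$ with respect to the inner product $\langle x,y\rangle=x^\top\Sigma y$, taking separators first. The algorithm maintains three global objects:

- the set $S$ of *eliminated* vertices, initially empty;
- a matrix $\widehat K$, initially zero and stored as a list of nonzero contributions;
- for each $u\notin S$, the vector $x_u$ obtained from $e_u$ by subtracting its orthogonal projection on $\mathrm{span}\{e_w:w\in S\}$.

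Explicitly, $x_u=e_u-\sum_{w\in S}(\Sigma_{S,S}^{-1}\Sigma_{S,u})_w\,e_w$. For $u,v\notin S$ this gives
$$\Sigma^S_{uv}=\langle x_u,e_v\rangle=\langle x_u,x_v\rangle, \tag{3}$$
and we use the first equality to evaluate entries of $\Sigma^S$. Within a call on a set $V$, to *eliminate* $v\in V\setminus S$ means to perform one Gram–Schmidt step,
$$\widehat K\leftarrow\widehat K+\frac{x_vx_v^\top}{\Sigma^S_{vv}},\qquad x_u\leftarrow x_u-\frac{\Sigma^S_{uv}}{\Sigma^S_{vv}}\,x_v\quad\text{for }u\in V\setminus(S\cup\{v\}), \tag{4}$$
and then to add $v$ to $S$. The main algorithm calls $\mathtt{Reconstruct}([n])$ and outputs $\widehat K$.

> **Algorithm 3:** $\mathtt{Reconstruct}(V)$
>
> 1. If $|V|\le m$, eliminate all vertices of $V$ and return.
> 2. Draw a uniformly random $m$-element set $W\subseteq V$, and let $(A,B)\leftarrow\mathtt{Split}(W)$.
> 3. Run $\mathtt{Scan}(V,A,B)$, eliminating each vertex as soon as it joins $T$.
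> 4. While some $u\in V\setminus T$ is unassigned, form the class $\{v\in V\setminus T:\Sigma^S_{uv}\ne0\}$.
> 5. Call $\mathtt{Reconstruct}(C)$ for each class $C$.

In step 3 the set $S$ absorbs $T$, so the matrix $\Sigma^{ST}$ of Algorithm 1 is always the current $\Sigma^S$.

**Theorem 7.** *The algorithm terminates almost surely, and its output is always $K=\Sigma^{-1}$.*

**Proof.** We show by induction on $|V|$ that a call started on a component $V$ of $G\setminus S$ keeps the vectors $x_u$ correct and, together with its recursive calls, eliminates exactly $V$. This applies to the first call because $G$ is connected.

If $v\in V$ and $u\notin V\cup S$, then $\Sigma^S_{uv}=0$ by Lemma 2. So the Gram–Schmidt updates that (4) omits are zero. Step 2 ends almost surely by Proposition 5, and $T\ne\emptyset$ by Proposition 6. By Lemma 2, the classes are the components of $G[V\setminus T]$. Each is smaller than $V$ and remains a component of $G\setminus S$ while the others are processed. This completes the induction.

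Let $Q$ have the columns $x_v$, each taken at the moment $v$ is eliminated. They form an orthogonal basis, so $\Lambda=Q^\top\Sigma Q$ is diagonal. By (3) and (4), $\widehat K=Q\Lambda^{-1}Q^\top=\Sigma^{-1}$. ∎

**Theorem 8.** *Let $G$ be a connected graph on $[n]$ with treewidth at most $k$ and maximum degree at most $d$, and let $\Sigma$ be generic for $G$. The algorithm computes $K$, and hence the concentration graph. With probability at least $1-n^{-8}$, its query complexity is*
$$\mathcal O\big(k^2(d+\log n)\,n\log n\big)$$
*and its time complexity is*
$$\mathcal O\big(k^4(d+k^2\log n)\,n\log^2n\big).$$

We make two comments before giving the proof.

**Remark 9.** These bounds imply (2). The query bound is $\mathcal O(dk^3n\log^4n)$. In the time bound, $dk^4n\log^2n$ is $\mathcal O(dk^4n\log^5n)$, while $k^6n\log^3n$ is $\mathcal O(2^{\mathcal O(k\log k)}k^3n\log^4n)$. Restarting any run that exceeds its budget gives failure probability at most $\epsilon$, at the cost of a factor $\lceil\log_2(1/\epsilon)\rceil$.

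**Remark 10.** Lugosi et al. (2021) relate the exponential factor in (2) to the NP-hardness of computing treewidth. Theorem 8 shows that reconstruction does not require this factor. Our separators have size $\mathcal O(k^2)$, whereas theirs have size at most $k+1$, and we never compute the treewidth.

**Proof of Theorem 8.** Each call eliminates at least one vertex itself, so there are at most $n$ calls. Given the past, a call violates the balance conclusion of Proposition 6 with probability at most $n^{-10}$. By Proposition 5, it needs more than $10\lceil\log_2n\rceil$ attempts with probability at most $n^{-10}$. With probability at least $1-2n^{-9}\ge1-n^{-8}$, neither event occurs in any call. We assume this from now on. The recursion depth is then $\mathcal O(\log n)$.

*Cost of one entry.* During a call on $V$, let $P$ be the list of vertices eliminated so far in steps 1 and 3 of this call and of its ancestors. Then $|P|\le m+\mathcal O(t\log n)=\mathcal O(m)$. By (4), the vector $x_u$ is supported on $P\cup\{u\}$ for every $u\in V\setminus S$. So for $u,v\in V\setminus S$, equation (3) reads
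$$\Sigma^S_{uv}=\sigma_{uv}+\sum_{w\in P}x_u(w)\,\sigma_{wv}.$$
Each $\sigma_{wv}$ in the sum was already queried when $w$ was eliminated. We store these values and the coefficients of $x_v$ with $v$, in arrays indexed by position in $P$. An entry of $\Sigma^S_{V,V}$ thus costs at most one new query and time $\mathcal O(m)$.

*Cost of one call.* We exclude the recursive calls and count the entries of $\Sigma^S$ that are evaluated.

- Each elimination uses at most $|V|$ entries, and a call performs at most $m$ eliminations.
- Step 2 uses $m^2\le m|V|$ entries.
- Step 3 keeps the current block $\Sigma^S_{A,B}$. For each $v\in V$ it obtains $\Sigma^{Sv}_{A,B}$ by a pivot, from $2q+1$ further entries.
- Step 4 uses at most $|V|$ entries per class. Since $V$ is connected, every class contains a neighbor of $T$, so there are at most $dt$ classes.

In total, $\mathcal O((m+dt)|V|)$ entries are evaluated.

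It remains to count the other arithmetic. Updating a vector $x_u$ takes time $\mathcal O(m)$, the same as evaluating its coefficient in (4). Each of the at most $|V|$ terms added to $\widehat K$ takes time $\mathcal O(m^2)$. The attempts in step 2 take time $\mathcal O(tm^2\log n)=\mathcal O(m^2|V|)$. Each rank in step 3 is less than $t$, so Gaussian elimination finds it in time $\mathcal O(tm^2)$. One call therefore uses
$$\mathcal O\big((m+dt)|V|\big)\ \text{ queries}\qquad\text{and}\qquad\mathcal O\big(tm(d+m)|V|\big)\ \text{ time}.$$

*Total cost.* The sets $V$ at a given depth are disjoint, so their sizes sum to $\mathcal O(n\log n)$ over all calls. At the end, a radix sort by position merges the $\mathcal O(nm^2)$ contributions to $\widehat K$ in time $\mathcal O(nm^2)$. Substituting $t=\mathcal O(k^2)$ and $m=\mathcal O(k^2\log n)$ gives the stated bounds. ∎
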